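\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}_2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\title[Entire functions with two critical values]{Bounded Fatou components and
local connectivity for entire functions with two critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function with two critical values and no
asymptotic values. We prove that, if $f$ has an attracting or parabolic cycle,
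then all Fatou components are bounded unless one of them contains both critical
values. If the critical points have bounded multiplicity and no cycle is
irrationally indifferent, then the same condition decides whether the Julia set
is locally connected. Nothing is assumed about the growth of $f$ or about the
free critical orbit, which may be both recurrent and unbounded.
\end{abstract}

\maketitle

\section{Introduction}

For polynomials, the topology of the Fatou set is understood far beyond the
hyperbolic case. In the absence of irrationally indifferent cycles, the bounded
Fatou components are Jordan domains \cite{RY22} whose diameters tend to zero
\cite{Zen25}, however recurrent the critical orbits may be. The proofs start from
the basin of infinity and its external rays. A transcendental entire function $f$
has no such basin, and it is already hard to decide whether a component of its
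Fatou set $\Fa(f)$ is bounded. This question comes first, because a single
unbounded component prevents the Julia set $\J(f)$ from being locally connected
\cite[Lemma~2.4]{BFR15}.

Bergweiler, Fagella and Rempe-Gillen \cite{BFR15} answered it for hyperbolic maps.
Their sharpest results concern the class $\St$ of transcendental entire functions
with exactly two critical values and no finite asymptotic values. This class
contains the cosine maps $a\cos z+b$, uncountably many other families
\cite[Observation~5.2]{BFR15}, and functions with almost arbitrary behaviour near
infinity \cite{Bis15}. For \emph{hyperbolic} $f\in\St$, they showed that either
all Fatou components are bounded or none is. In the first case $\J(f)$ is locally
connected, provided that $f$ has \emph{bounded criticality}: the multiplicities of
its critical points are uniformly bounded.

Related results are known under other forms of expansion: for semihyperbolic maps
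\cite{BM02}, for geometrically finite maps \cite{ARS22}, and for certain maps with
escaping critical orbits \cite{Par22}. The closest earlier work that allows
recurrence is due to Qiu and Wang \cite{QW25}. They prove the dichotomy for cosine
maps without Siegel discs whose critical orbits are bounded or escape, and local
connectivity under a further condition on the free critical orbit. None of these
results applies to a critical orbit that is recurrent and unbounded. The usual
puzzle constructions are not available for such maps, since the landing theorem of
\cite{BR20} requires a bounded postsingular set.

We show that the dichotomy needs no expansion, and no control of the second
critical orbit.

\begin{thm}[Bounded Fatou components]\label{thm:bounded}
Suppose that $f\in\St$ has an attracting or parabolic cycle. Then either
\begin{enumerate}
\item both critical values belong to the same Fatou component, and all Fatou
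components are unbounded, or
\item all Fatou components are bounded.
\end{enumerate}
\end{thm}

Here $f$ may also have a Cremer point or a Siegel disc, of any rotation number.
With three critical values the dichotomy fails even for hyperbolic maps
\cite[Example~1.5]{BFR15}.

\subsection*{Local connectivity of Julia sets}
Away from irrationally indifferent cycles, we obtain a complete criterion.

\begin{thm}[Local connectivity]\label{thm:lc}
Let $f\in\St$ have bounded criticality and no irrationally indifferent cycles.
Then $\J(f)$ is locally connected if and only if no Fatou component contains both
critical values. In this case every Fatou component is a bounded Jordan domain.
\end{thm}

Bounded criticality cannot be omitted \cite[Example~1.7]{BFR15}. In contrast to
the polynomial theorems of Yoccoz and of Kozlovski and van Strien \cite{KvS09},
there is no restriction on renormalisation. The following case is already new.

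\begin{cor}[Cosine maps]
If $f(z)=a\cos z+b$ has no irrationally indifferent cycle, then $\J(f)$ is locally
connected unless $b+a$ and $b-a$ lie in the same Fatou component.
\end{cor}

For unbounded critical orbits, the hypothesis on cycles holds automatically.

\begin{thm}[Unbounded critical orbits]\label{thm:unbounded}
Let $f\in\St$ have bounded criticality, an attracting or parabolic cycle, and a
critical value with unbounded orbit. Then $f$ has no irrationally indifferent
cycles, all Fatou components are bounded Jordan domains, and $\J(f)$ is locally
connected.
\end{thm}

Our methods do not reach maps all of whose periodic Fatou components are Siegel
discs. In particular, we do not settle the conjecture of \cite{DF08} that all
Fatou components of $\sin(az)$ are bounded when $|a|\geq1$.

\subsection*{Winding in place of expansion}
A simply connected set can have a very long preimage if it winds many times around
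the two critical values. Our main tool is a topological bound for this winding.
Suppose for simplicity that one critical value is a fixed point of local degree
$d\geq2$. By the argument principle, $k$ iterations turn one circuit about this
point into at least $d^k$ circuits. The reference curves used to count circuits
twist only linearly in $k$. So the largest winding $a$ along an orbit satisfies
$a\leq C\log a+C$, which bounds $a$. The estimate applies to Fatou components,
to pull-backs of small discs, and to pull-backs of a curve to infinity. The last
of these accumulate on an invariant set that takes over the role of external rays.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:winding}
proves the winding bound. Theorems~\ref{thm:bounded} and~\ref{thm:unbounded} are
proved in Sections~\ref{sec:cells} and~\ref{sec:unbounded}.
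Section~\ref{sec:boundedorbit} treats the remaining case of Theorem~\ref{thm:lc};
only there do we use the results of \cite{BR20,RY22,Zen25}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and standard facts}
Throughout, $f\in\St$, and $P(f)$ is the closure of the union of the orbits of the
critical values. A \emph{pull-back of order $n$} of a connected set $E$ is a
component of $f^{-n}(E)$. We write $D(z,r)$ for a Euclidean disc. See \cite{Mil06}
for the local theory of periodic points.

Every Fatou component of $f$ is simply connected, and is eventually mapped to an
attracting or parabolic basin or a Siegel disc \cite{EL92,GK86}. If a simply
connected domain contains at most one critical value, then each component of its
preimage is simply connected, is mapped properly, and contains at most one
preimage of that value \cite[Propositions~2.8 and~2.9]{BFR15}.

By the maximum principle, a bounded Fatou component with locally connected
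boundary is a Jordan domain. Hence a bounded component whose image is a Jordan
domain is itself a Jordan domain. By Whyburn's criterion
\cite[Lemma~2.3]{BFR15}, $\J(f)$ is locally connected if all Fatou components are
bounded Jordan domains and their spherical diameters tend to zero. We also need a
form of the well-known shrinking lemma.

\begin{lem}[Shrinking]\label{lem:shrink}
Let $\rho>0$ be small and let $(x_k)$ be a bounded sequence in $\J(f)$. Let $W_k$
be pull-backs of $D(x_k,2\rho)$, of orders tending to infinity, that are mapped
properly and with bounded degree. Then the spherical diameters of the pull-backs
$W_k'\subset W_k$ of $D(x_k,\rho)$ tend to zero.
\end{lem}
\begin{proof}
The set $W_k'$ meets $\J(f)$ and has bounded hyperbolic diameter in $W_k$. Fix two
periodic orbits whose distance exceeds $4\rho$; each $W_k$ omits one of them. If
the claim fails, then by Koebe's theorem infinitely many $W_k$ contain a fixed
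disc centred on $\J(f)$. No subsequence of the iterates is bounded on such a disc.
\end{proof}

\subsection*{Reduction to one free critical value}
If $\Fa(f)=\emptyset$, then Theorem~\ref{thm:lc} is trivial. So in all three
theorems we may assume that there is an attracting or parabolic cycle $\Pi$.

Suppose that one Fatou component contains both critical values. Its preimage is
connected, unbounded and contains all critical points
\cite[Proposition~2.9]{BFR15}. Hence it belongs to the only cycle of Fatou
components. So all components are unbounded, and $\J(f)$ is not locally connected.
If the critical values lie in different Fatou components, then $f$ is strongly
geometrically finite and each component contains at most one critical point. For
such maps, all Fatou components are bounded Jordan domains, and bounded
criticality implies that $\J(f)$ is locally connected
\cite[Theorems~1.8 and~1.9]{ARS22}.

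\emph{From now on, we assume that one critical value $v$ belongs to $\J(f)$.} The
other one, $s$, lies in a component $U$ of the immediate basin $\U$ of $\Pi$.
There is no other attracting or parabolic cycle. Let $p$ be the period of $U$ and
$F=f^p$. Then $F\colon U\to U$ is proper of some degree $d\geq2$, and $s$ has a
single preimage $c$ under this map. We translate so that $c=0$.

\subsection*{A topological modification}
Choose a Jordan domain $A\subset U$ that contains $s$ and $0$, absorbs every orbit
of $F$ in $U$, and satisfies $\overline A\subset U\cup\Pi$ and
$F(\overline A)\subset A\cup\Pi$. (In the parabolic case, $A$ is a large petal.)
Put $\A=\bigcup_{0\leq j<p}f^j(A)$. Let $\varphi$ be a diffeomorphism of $\C$ with
compact support in $A$ that agrees with $z\mapsto z-s$ near $s$, and set
\[ g=\varphi\circ f,\qquad G=g^p. \]
Then $g$ is a branched covering with critical values $0$ and $v$. It maps the
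Fatou components of $f$ to one another as $f$ does, and $g(\A)\subset\A$. The
pull-backs under $f$ and $g$ of a set disjoint from $\A$ are the same. The map $G$
is holomorphic near $0$, and $0$ is a fixed point of local degree $d$.

Fix $R>1$ so large that $D(0,R)$ contains $\overline\A$, $v$, $f(0)$, and also
$P(f)$ if this set is bounded. By \cite[Lemma~1]{EL92}, we may assume that
\begin{equation}\label{eqn:EL}
|zf'(z)/f(z)|\geq2\qquad\text{whenever }|f(z)|\geq R.
\end{equation}
A \emph{leg} is a simple curve from $0$ to $\infty$ that avoids $v$. We fix a
polygonal leg $\sigma$ that meets the circle $\{|z|=R\}$ once and thereafter stays
in $\{|f|<R\}$; see \cite[Section~2]{BR20}. We also arrange that
$\sigma\setminus\{0\}$ avoids the $g$-orbits of $0$ and $v$.

\section{A bound for winding}\label{sec:winding}

The lifts of a leg $\tau$ under $\exp$ divide the plane into strips. Number these
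consecutively, count each lift as part of the strip above it, and let
$\iota_\tau\colon\C\to\mathbb Z$ be the resulting function. The \emph{amplitude}
$\amp_\tau(\gamma)$ of a path $\gamma$ in $\C^*$ is the oscillation of
$\iota_\tau$ along a lift of $\gamma$.

A set $E\subset\C^*$ is \emph{liftable} if it is path-connected and no loop in $E$
winds around $0$. We then let $\amp_\tau(E)$ be the oscillation of $\iota_\tau$ on
a lift of $E$; it is the supremum of the amplitudes of the simple arcs in $E$. A
simple arc starting at $0$ is regarded as liftable, with that point removed. We
write $\amp=\amp_\sigma$. In a compact subset of $\C^*$, all sufficiently small
discs have amplitude at most $1$.

Let $\omega(\tau,\tau')$ be the oscillation of $\iota_\tau-\iota_{\tau'}$ on $\C$.
This satisfies the triangle inequality, and
\begin{equation}\label{eqn:omega}
\amp_\tau\leq\amp_{\tau'}+\omega(\tau,\tau'),\qquad
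\omega(\tau,\tau')\leq\amp_\tau(\tau')+1.
\end{equation}

Put $\sigma_0=\sigma$, and let $\sigma_{k+1}$ be a lift of $\sigma_k$ under $G$
that starts at $0$. Each $\sigma_k$ is a leg. It has a tangent at $0$, and for
$k\geq1$ it is eventually contained in $\{|f|>R\}$, so it does not meet $\sigma$
near $\infty$. Hence $\amp(\sigma_k)<\infty$.

\begin{lem}[Circuits are multiplied]\label{lem:turns}
There is $C>0$ with the following property. If $k\geq1$ and $\gamma$ is a simple
arc with $0\notin G^k(\gamma)$ and $\amp(G^k\circ\gamma)<d^k$, then
$\amp(\gamma)\leq2k+C$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eqn:turn}
\amp_{\sigma_k}(\gamma)\geq2\quad\Longrightarrow\quad
\amp(G^k\circ\gamma)\geq d^k.
\end{equation}
Indeed, a lift of $\gamma$ then crosses a strip of $\sigma_k$. So $\gamma$ has a
subarc $\gamma'$ that, together with a segment of $\sigma_k$, forms a Jordan curve
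surrounding $0$. The map $G^k$ is an orientation-preserving branched covering with
a zero of order $d^k$ at $0$. By the argument principle, the image of the Jordan
curve winds at least $d^k$ times around $0$. The segment is mapped into
$\sigma\setminus\{0\}$. Hence a lift of $G^k\circ\gamma'$ joins two lifts of
$\sigma$ that are at least $d^k$ apart.

Now apply~\eqref{eqn:turn} to the subarcs of $\sigma_{k+1}$, which $G^k$ maps into
$\sigma_1$. As soon as $d^k>\amp(\sigma_1)$, we obtain
$\amp_{\sigma_k}(\sigma_{k+1})\leq1$, and hence
$\omega(\sigma_k,\sigma_{k+1})\leq2$. So there is $C$ such that
$\omega(\sigma,\sigma_k)\leq2k+C-1$ for all $k$. The lemma follows
from~\eqref{eqn:turn} and~\eqref{eqn:omega}.
\end{proof}

\begin{prop}[Bounded winding]\label{prop:winding}
There is $M\geq1$ such that, for every $a_0$, the following holds for some
$k_0=k_0(a_0)$. If $E_0,E_1,\dots$ is a finite or infinite sequence of liftable
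sets with $G(E_{k+1})\subset E_k$ and $\amp(E_0)\leq a_0$, then
\[ \amp(E_k)\leq M\qquad\text{for }k\geq k_0. \]
If $a_0\leq1$, then we may take $k_0=0$.
\end{prop}
\begin{proof}
Write $b_k=\amp(E_k)$, and let $n(a)$ be the least $n\geq1$ with $d^n>a$. By
Lemma~\ref{lem:turns}, if $b_j\leq a$ and $n\geq n(a)$, then $b_{j+n}\leq2n+C$.
Choose an integer $M$ such that $2n(a)+C\leq a-1$ for all $a\geq M$. Then, for
$a\geq M$, if $n(a)$ consecutive terms are at most $a$, all later terms are at
most $a-1$.

We have $b_k\leq2k+C$ for $k\geq n(a_0)$. So, for some integer $a\geq M$ depending
only on $a_0$, the $n(a)$ terms starting at the index $n(a_0)$ are at most $a$.
Applying the preceding observation repeatedly lowers the bound to $M$. If
$a_0\leq1$, then the first $n(M)$ terms are already at most $M$.
\end{proof}

\section{Bounded Fatou components}\label{sec:cells}

\subsection*{Cells}
The preimage under $g$ of a simple arc from $v$ to $0$ is a locally finite tree.
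Its combinatorics do not depend on the arc, since any two such arcs are isotopic.
Call two points of $g^{-1}(v)$ \emph{neighbours} if they are adjacent in this tree
to the same point of $g^{-1}(0)$. This makes $g^{-1}(v)$ a connected, locally
finite graph, with a distance that we denote by $\dist_*$.

For a leg $\tau$ and $w\in g^{-1}(v)$, let $X_\tau(w)$ be the closure of the
component of $g^{-1}(\C\setminus\tau)$ containing $w$. The sets $X_\sigma(w)$ are
called \emph{cells}. They form a locally finite cover of $\C$, the map $g$ is
proper on each of them, and distinct cells meet only if they are neighbours. Fix
$w_0\in g^{-1}(v)$ and put
\[ T_n=\bigcup_{\dist_*(w,w_0)\leq n}X_\sigma(w). \]
The \emph{spread} of a set is the supremum of the distances between the cells that
it meets. A set of spread at most $m$ that meets $T_n$ is contained in $T_{n+m}$.

The next proof is modelled on the argument that connects two Seifert surfaces by a
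chain of successively disjoint ones \cite{Kak92}.

\begin{lem}[Amplitude controls spread]\label{lem:spread}
Let $E$ be liftable, with $\amp(E)\leq a$. Then every path-connected subset of
$g^{-1}(E)$ has spread at most $2a+4$.
\end{lem}
\begin{proof}
First let $\tau$ and $\tau'$ be legs that meet only at $0$. They divide the plane
into two domains, $\Omega\ni v$ and $\Omega'$. Each component of $g^{-1}(\Omega')$
is a sector between a lift of $\tau$ and a lift of $\tau'$ that start at the same
zero of $g$. The set $X_{\tau'}(w)$ is the closure of the union of the component
of $g^{-1}(\Omega)$ containing $w$ and some sectors at zeros adjacent to $w$. Hence
\begin{equation}\label{eqn:onestep}
X_{\tau'}(w)\subset\bigcup_{\dist_*(w',w)\leq1}X_\tau(w').
\end{equation}

Now take a path in $g^{-1}(E)$, let $\gamma\subset E$ be its image, and let
$\tilde\gamma$ be a lift of $\gamma$ under $\exp$. This continuum is disjoint from
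its translates by $2\pi i\mathbb Z\setminus\{0\}$. Suppose that it meets exactly
$l\geq1$ lifts of a leg $\tau$. Consider the parts of $\tilde\gamma$ in the closed
strip just above these lifts and in the closed strip just below them. Translate
both parts to one closed strip. The first part together with the lower edge, and
the second part together with the upper edge, are disjoint closed connected sets.
So they are separated by a curve running through the interior of the strip from
end to end. We may choose this curve so that it projects to a leg $\tau'$. Then
$\tau'\cap\tau=\{0\}$, and $\tilde\gamma$ meets at most $l-1$ lifts of $\tau'$.

Starting from $\sigma$, after at most $a+1$ steps we reach a leg $\tau$ that
avoids $\gamma$. Our path lies in a single set $X_\tau(w)$. By~\eqref{eqn:onestep},
every cell that it meets is within distance $a+2$ of $w$.
\end{proof}

For $|z|\geq1$ put $\Lambda(z)=|\log z|$, using the logarithm on which
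$\iota_\sigma=0$. For $|z|<1$ put $\Lambda(z)=0$. A set is bounded if and only if
$\Lambda$ is bounded on it.

\begin{lem}[Growth on finitely many cells]\label{lem:growth}
For every $n$ there is $C_n$ such that
\[ \Lambda(z)\leq\tfrac12\Lambda(f(z))+C_n\qquad\text{for }z\in T_n. \]
In particular, an orbit in $T_n$ either stays in $\{\Lambda\leq2C_n\}$ or tends to
infinity.
\end{lem}
\begin{proof}
The set $T_n\cap\{|f|\leq R\}$ is compact. The rest of $T_n$ is covered by the
closures of finitely many components of $f^{-1}(\{|z|>R\}\setminus\sigma)$. Each
of these closures meets $\sigma$ only in $\overline{D(0,R)}$, and so has finite
amplitude. In logarithmic coordinates, the corresponding inverse branch of $f$
extends to the half-plane $\{\operatorname{Re}\zeta\geq\log R\}$, where its
derivative has modulus at most $1/2$ by~\eqref{eqn:EL}. This gives the inequality,
and the last claim follows by iterating it.
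\end{proof}

\begin{prop}[Spread of Fatou components]\label{prop:components}
Every Fatou component has spread at most $m_0:=4M+12$.
\end{prop}
\begin{proof}
Let $B$ be a Fatou component and $B_1=g(B)$. Suppose first that $G^k(B_1)\neq U$
for all $k\geq0$, and let $E$ be an arc in $B_1$. The sets $G^k(E)$ are liftable,
as they lie in simply connected domains omitting $0$. Eventually they lie in one
of the sets $f^j(A)$ with $0<j<p$, or in a compact subset of a cycle of Siegel
discs. So their amplitudes are bounded. Proposition~\ref{prop:winding}, applied to
arbitrarily long pieces of this orbit, gives $\amp(E)\leq M$. Hence
$\amp(B_1)\leq M$, and the claim follows from Lemma~\ref{lem:spread}.

Now suppose that $G^k(B_1)=U$ for all large $k$. There is exactly one point
$x\in B$ whose $g$-orbit reaches $0$. Let $y\in B\setminus\{x\}$. Then
$G^k(g(y))\in A\setminus\{0\}$ for all large $k$. Every point of $A$ is joined to
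$0$ by a simple arc in $A$ whose amplitude is at most a constant $a_0$. Take such
an arc with $k\geq k_0(a_0)$, and lift it under $G^k\circ g$ to an arc from $x$ to
$y$. By Proposition~\ref{prop:winding}, the image under $g$ of this lift, with the
endpoint $g(x)$ removed, has amplitude at most $M$. So the arc from $x$ to $y$ has
spread at most $2M+6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Proposition~\ref{prop:components}, each cycle of Fatou components lies in some
$T_n$. Its points do not escape, so it is bounded by Lemma~\ref{lem:growth}. Every
other component $B$ also lies in some $T_n$. By the same lemma, $B$ is bounded if
$f(B)$ is. The theorem follows by induction on the preperiod.
\end{proof}

\section{Unbounded critical orbits}\label{sec:unbounded}

In this section, the local degrees of $f$ are at most $\kappa$, and the orbit of
$v$ is unbounded. The set $\overline\U$ is compact and forward invariant, so the
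orbit of $v$ does not meet it. Fix $R_0\geq eR$ with
$\overline\U\subset D(0,R_0)$.

\begin{lem}[Orbits far from the origin]\label{lem:far}
There is $\eps_0>0$ with the following property. Let $W$ be a connected set with
$\diam f^m(W)\leq\eps_0$, where $m\geq1$. Suppose that some $z\in W$ satisfies
$|f^j(z)|>R_0$ for $0\leq j<m$ and $|f^m(z)|\leq R_0$. Then $W\subset\{|z|>R\}$,
and $W$ has a lift under $\exp$ of diameter at most $2^{1-m}$.
\end{lem}
\begin{proof}
Fix two points of $\D$ with distinct images. Discs of a small fixed radius contain
at most one of these images and at most one critical value. Their pull-backs of
order one are simply connected, have degree at most $\kappa$, and omit a point of
$\D$. So the case $m=1$ follows from Koebe's theorem if $\eps_0$ is small. The
general case follows by induction from~\eqref{eqn:EL}.
\end{proof}

\subsection*{Pull-backs of small discs}
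For small $\eta>0$, put
\[ K=\{z\in\J(f)\colon |z|\leq R_0,\ \dist(z,\Pi)\geq\eta\}. \]
If $\Pi$ is attracting, we choose $\eta<\dist(\Pi,\J(f))$. If $\Pi$ is parabolic,
then the points of $\J(f)\setminus\Pi$ near $\Pi$ lie in repelling petals. We
choose $\eta$ so that each of them stays within $\eta$ of $\Pi$ only for a finite
time and then enters $K$. By taking $\eta$ small, and then $\rho$ much smaller, we
ensure the following for all $x\in K$.
\begin{enumerate}
\item[(a)] $D(x,2\rho)$ is disjoint from $\A$ and has diameter at most $\eps_0$.
\item[(b)] For $0\leq j<p$, the set $g^j(D(x,2\rho))$ lies in a disc in $\C^*$ of
amplitude at most $1$.
\item[(c)] The pull-backs of $D(x,2\rho)$ along any backward orbit segment that
stays within $\eta$ of $\Pi$ have diameter at most $\eps_0$ and omit $v$.
\end{enumerate}
By (b) and Proposition~\ref{prop:winding}, all pull-backs of $D(x,2\rho)$ have
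amplitude at most $M$. So those of positive order have spread at most $m_0$.

Consider a chain of pull-backs $W_0,\dots,W_t=D(x,2\rho)$, with $f(W_j)=W_{j+1}$.
Call $j$ a \emph{hit} if $v\in W_j$. By (a), no $W_j$ contains $s$. Hence
$f^t\colon W_0\to W_t$ is proper, of degree at most $\kappa^l$, where $l$ is the
number of hits.

\begin{lem}[Few hits in finitely many cells]\label{lem:stretch}
For every $n$ there is $l(n)$ with the following property. If $W_j$ meets $T_n$
for all $j$ in some interval, then this interval contains at most $l(n)$ hits.
\end{lem}
\begin{proof}
Suppose first that $f^l(v)\notin T_{n+m_0}$ for some $l$. If $j$ is a hit, then
$f^l(v)\in W_{j+l}$. So $j+l$ cannot be both in the interval and less than $t$,
and there are at most $l+1$ hits in the interval. Otherwise $v$ escapes, by
Lemma~\ref{lem:growth}. Each hit $j$ satisfies $f^{t-j}(v)\in W_t$, which allows
only finitely many values of $t-j$, independently of the chain.
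\end{proof}

The following set replaces the periodic rays of a puzzle. We do not need to know
anything about its topology near the Julia set.

\begin{lem}[An invariant barrier]\label{lem:barrier}
There is a closed set $\Gamma$, contained in some $T_N$, such that
$g(\Gamma)\subset\Gamma$ and every component of $\C\setminus g^{-1}(\Gamma)$ has
spread at most $m_0$.
\end{lem}
\begin{proof}
Put $\tau_{pk-j}=g^j(\sigma_k)$ for $k\geq1$ and $0\leq j<p$. These are simple
curves from the $g$-orbit of $0$ to $\infty$, and $g(\tau_{m+1})=\tau_m$. Like the
$\sigma_k$, they have finite amplitude. By Proposition~\ref{prop:winding},
$\amp(\tau_m)\leq M$ for all large $m$. By Lemma~\ref{lem:spread}, these curves
lie in a fixed $T_N$ for all large $m$. Set
\[ \Gamma=\bigcap_{n\geq1}\overline{\bigcup_{m\geq n}\tau_m}. \]
This set is forward invariant and contains $0$, and its components are unbounded.
So each component $Y$ of $\C\setminus\Gamma$ is simply connected and liftable. A
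compact arc in $Y$ avoids $\sigma_k$ for large $k$. By~\eqref{eqn:omega}, it
follows that $\amp(Y)\leq M+1$. Now apply Lemma~\ref{lem:spread}.
\end{proof}

\begin{prop}[Times of bounded degree]\label{prop:conical}
Let $z\in\J(f)$ and $z_j=f^j(z)$, and suppose that $z_t\in K$ infinitely often.
Then, for infinitely many such $t$, the pull-back $W_0\ni z$ of $D(z_t,2\rho)$ of
order $t$ has degree bounded independently of $t$.
\end{prop}
\begin{proof}
If the orbit of $z$ lies in some $T_n$, this follows from Lemma~\ref{lem:stretch}.
So assume otherwise. Then the orbit avoids $g^{-1}(\Gamma)$, and it visits
infinitely many components of $\C\setminus g^{-1}(\Gamma)$. Hence there are
arbitrarily large $n$ such that the component containing $z_n$ contains no earlier
point of the orbit. Fix such an $n$.

We use the first-entry argument familiar from Yoccoz puzzles. For $j\leq n$, let
$Y_j$ be the component of $\C\setminus g^{-(n+1-j)}(\Gamma)$ containing $z_j$.
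These sets are pairwise disjoint. Indeed, if $Y_j$ meets $Y_{j'}$ with $j<j'$, then
$Y_j\subset Y_{j'}$ because $\Gamma$ is forward invariant. This gives
$z_{j+n-j'}\in Y_n$, contrary to the choice of $n$.

Let $t_1>n$ be minimal with $z_{t_1}\notin T_{N+m_0}$. Let $t>t_1$ be minimal with
$z_t\in K$, and let $W_j\ni z_j$ be the pull-backs of $D(z_t,2\rho)$. As $W_{t_1}$
has spread at most $m_0$, it avoids $\Gamma$. Therefore $W_j\subset Y_j$ for
$j\leq n$, and there is at most one hit in $[0,n]$. By Lemma~\ref{lem:stretch},
there are at most $l(N+m_0)$ hits in $(n,t_1)$.

Finally, let $t'>t_1$ be minimal with $|z_{t'}|\leq R_0$. For $t'\leq j<t$, the
point $z_j$ is within $\eta$ of $\Pi$, so $j$ is not a hit by (c). Moreover,
$\diam W_{t'}\leq\eps_0$ by (a) and (c). So Lemma~\ref{lem:far} shows that there
are no hits in $(t_1,t')$. Altogether there are at most $l(N+m_0)+3$ hits.
\end{proof}

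We pass from bounded degree to uniform shrinking by considering limit continua, in
the spirit of \cite{BO04}.

\begin{prop}[Uniform shrinking]\label{prop:uniform}
There is $\delta>0$ such that the spherical diameters of the pull-backs of order
$n$ of connected sets $E\subset\overline\U\setminus\A$ with $\diam E\leq\delta$
tend to zero as $n\to\infty$, uniformly in $E$.
\end{prop}
\begin{proof}
Fix $\eps<\min(\eps_0,\eta,\rho)$. Call a set \emph{large} if it meets
$D(0,R_0+1)$ and has diameter greater than $\eps$.

\emph{Claim.} Let $W_k$ be connected sets and $n_k\to\infty$. Suppose that
$f^{n_k}(W_k)\subset\overline\U\setminus\A$, and that $f^j(W_k)$ is not large for
$1\leq j\leq n_k$. Then the spherical diameter of $W_k$ tends to zero.

Otherwise, a Hausdorff limit of the $\overline{W_k}$ contains a non-degenerate
continuum $L\subset\C$. We have $L\subset\J(f)$, since the iterates on a compact
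subset of $\Fa(f)$ eventually lie in $\A$ or in Siegel discs. Pick $z\in L$.
Whenever $j\geq1$ and $|f^j(z)|\leq R_0$, we have $\diam f^j(L)\leq\eps$. There
are three possibilities.

If the orbit of $z$ lands on $\Pi$, then all late images of $L$ stay within $\eta$
of $\Pi$. So they are contained in $\Pi$, which is absurd. If the orbit visits $K$
infinitely often, then $L$ is a point by Proposition~\ref{prop:conical} and
Lemma~\ref{lem:shrink}. In the remaining case, $|f^j(z)|>R_0$ for all $j\geq j_0$.
Given $m$, for large $k$ some point of $f^{j_0}(W_k)$ stays outside
$\overline{D(0,R_0)}$ for at least $m$ steps. It later returns to this disc, and
at that time the image of $W_k$ has diameter at most $\eps$. By
Lemma~\ref{lem:far}, $f^{j_0}(L)$ is a point. This proves the Claim.

It remains to find $\delta$ such that no pull-back of any set $E$ as in the
statement is large. If there is none, choose sets $E_k$ with $\diam E_k\to0$ that
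have large pull-backs $W_k$, of minimal order $n_k$. As no iterate of $f$ is
constant on a non-degenerate continuum, $n_k\to\infty$. This contradicts the Claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
\emph{There is no irrationally indifferent cycle.} We may choose $R_0$ and $\eta$
so that $K$ contains any given point $x\in\J(f)\setminus\Pi$. If $x$ is periodic,
then the pull-backs of $D(x,\rho)$ along its cycle shrink, by
Lemmas~\ref{lem:stretch} and~\ref{lem:shrink}. Those of a smaller disc therefore
omit $v$ and are univalent, so $x$ is repelling. If $x$ is on the boundary of a
Siegel disc, choose a point $y$ of this disc in $D(x,\rho)$. The same lemmas show
that the pull-backs along the backward orbit of $y$ in the Siegel cycle shrink.
But they meet both $\J(f)$ and a fixed compact subset of $\Fa(f)$, a contradiction.

\emph{All Fatou components are Jordan domains.} The sets $A_n=F^{-n}(A)\cap U$ are
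Jordan domains that exhaust $U$. As in the classical argument (compare
\cite[Section~3]{BFR15}), parametrise $\partial A_0$ and $\partial A_1$ by
$\gamma_0,\gamma_1\colon\mathbb R/\mathbb Z\to\C$ so that
$F(\gamma_1(\theta))=\gamma_0(d\theta)$. Join these curves by a homotopy in
$\overline{A_1}\setminus A_0$, which is stationary at the parabolic point if there
is one. Lifting repeatedly, we obtain parametrisations $\gamma_n$ of
$\partial A_n$, and paths $e_n(\theta)\subset\overline U\setminus\A$ from
$\gamma_n(\theta)$ to $\gamma_{n+1}(\theta)$ with
$F(e_{n+1}(\theta))=e_n(d\theta)$.

By Proposition~\ref{prop:uniform}, $\diam e_n(\theta)\to0$ uniformly in $\theta$.
Choose $k$ so that the pull-backs of order $pk$ in that proposition have diameter
at most $\delta/2$ when they lie in $\overline U$. Choose $n_0$ so that
$\diam e_n(\theta)\leq\delta/(2k)$ for $n\geq n_0$. By induction on $m$, we have
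\[ \diam\bigl(e_{n_0}(\theta)\cup\dots\cup e_m(\theta)\bigr)\leq\delta
\qquad\text{for all }\theta. \]
Indeed, the first $k$ paths contribute at most $\delta/2$, and the remaining ones
lie in a pull-back of order $pk$ of a shorter union. Applying
Proposition~\ref{prop:uniform} once more, we see that $\gamma_n$ converges
uniformly. So $\partial U$ is locally connected. By Theorem~\ref{thm:bounded},
all Fatou components are bounded Jordan domains.

\emph{Their diameters tend to zero.} Divide $\partial U$ into $l$ arcs of diameter
at most $\delta$. Let $B$ be a Fatou component, and let $n$ be minimal with
$f^n(B)=U$. Then $f^n\colon\partial B\to\partial U$ has degree at most $\kappa$,
so $\partial B$ is a union of at most $\kappa l$ lifts of these arcs. By
Proposition~\ref{prop:uniform}, its spherical diameter tends to zero as
$n\to\infty$. For fixed $n$, only finitely many such $B$ meet a given compact set.
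Whyburn's criterion completes the proof.
\end{proof}

\section{Bounded critical orbits}\label{sec:boundedorbit}

We now assume that $P(f)\subset D(0,R)$ and that $f$ has no irrationally
indifferent cycles. We shall use three results from the literature. The first two
concern polynomials.

\begin{thm}[Roesch and Yin \cite{RY22}; Zeng \cite{Zen25}]\label{thm:poly}
Let $Q$ be a polynomial without irrationally indifferent cycles. Then its bounded
Fatou components are Jordan domains, and for each $\eps>0$ only finitely many of
them have diameter greater than $\eps$.
\end{thm}

The third is the landing theorem of Benini and Rempe. Put
$\Omega_0=\{|z|>R\}\setminus\sigma$. An \emph{end} is a simply connected subdomain
of $\Omega_0$ that contains all points of $\Omega_0$ near $\infty$. Each branch of
$f^{-1}$ on $\Omega_0$ maps some end into any given end. So any finite composition
of such branches is defined on an end. In the language of \cite[Sections~6
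and~8]{BR20}, the following says that a periodic filament lands at $\beta$.

\begin{thm}[Benini and Rempe]\label{thm:BR}
For every repelling periodic point $\beta$, there is a composition $\chi$ of
$q\geq1$ branches of $f^{-1}$ on $\Omega_0$ with the following property. If
$\chi_n$ is the branch of $f^{-nq}$ on $\Omega_0$ that agrees with $\chi^n$ near
$\infty$, then $\chi_n\to\beta$ locally uniformly.
\end{thm}

The winding bound allows us to pass from $f$ to a polynomial, by a cut-and-paste
surgery of the type introduced by Branner and Douady \cite{BD88}. Given $N_0$,
call a Fatou component \emph{central} if it and all its images lie in $T_{N_0}$.

\begin{prop}[Comparison with a polynomial]\label{prop:surgery}
For every $N_0$, the central components are Jordan domains, and for each $\eps>0$
only finitely many of them have diameter greater than $\eps$.
\end{prop}
\begin{proof}
\emph{Step 1. A periodic point on $\partial U$.} The map $F|_U$ is conformally
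conjugate to a Blaschke product, which has infinitely many repelling periodic
points on the unit circle. Each of them gives a curve in $U$ that is invariant
under an inverse branch of an iterate and has bounded hyperbolic steps. As $U$ is
bounded, this curve lands at a periodic point. By the snail lemma, this point is
repelling or belongs to $\Pi$. By the maximum principle, different curves land at
different points. So we can fix a repelling periodic point $\beta\neq v$, and a
smooth simple arc $\ell_0$ in $U$ from $s$ to $\beta$ that is invariant near
$\beta$ under the local inverse of some iterate.

Take $\chi$ and $q$ from Theorem~\ref{thm:BR}. Let $\Omega$ be an end that is
disjoint from $f^j(\overline{D(0,R)})$ for $0\leq j\leq p$. Its pull-backs of
order less than $p$ avoid $\sigma$. By Proposition~\ref{prop:winding}, all its
pull-backs have amplitude at most $M$, and those of positive order have spread at
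most $m_0$. The sets $f^j(\chi_n(\Omega))$ with $0\leq j<nq$ each meet one of $q$
fixed cells. So there is $N>N_0$ such that $\interior T_N$ contains all of these
sets, as well as $\overline\U$ and $\overline{D(0,R)}$.

\emph{Step 2. A large Jordan domain.} We claim that, for every $n_*$, there are
arbitrarily large smooth Jordan domains $V$ such that $V\cap\sigma$ is connected and
\begin{equation}\label{eqn:V}
T_{n_*}\cap f^{-1}(\overline V)\subset V.
\end{equation}
Take a Jordan domain $V_0$ that meets $\sigma$ in an initial segment and contains
$\overline{D(0,R)}$, the compact sets $T_{n_*}\cap\sigma$ and
$T_{n_*}\cap f^{-1}(v)$, and any other given compact set. For large $b$, let $V_1$
be the component of $V_0\cup\{z\notin\sigma\colon\Lambda(z)<b\}$ containing $V_0$.
It is bounded, and it is simply connected by the maximum principle. On each cell
of $T_{n_*}$, the preimage of $\overline{V_1}$ is compact and connected, and
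contains a preimage of $v$. By Lemma~\ref{lem:growth}, it lies in $V_1$ if $b$ is
large. Shrinking $V_1$ slightly gives $V$.

We fix such a $V$ containing $\{\Lambda\leq2C_N\}$, $\overline{D(0,R)}$ and
$f(\overline{D(0,R)})$. The value of $n_*$ is specified in Step~3, and does not
depend on $V$.

\emph{Step 3. A cut.} Let $O$ be the open set of points whose orbits stay in
$\interior T_N$ until they leave $\overline V$, which they must do. Shrink
$\Omega$ so that it avoids $\overline V$. Then $\chi_n(\Omega)\subset O$ for all
$n$. Join a point of $\Omega$ near $\infty$ to its image under $\chi$ by an arc
$\xi\subset\Omega$. The arcs $\chi_n(\xi)$ form a curve in $O$ that tends to
$\beta$ and is invariant there under $f^q$. The set $O$ is also invariant near
$\beta$. In the quotient torus of $f^q$ at $\beta$, the curve projects to a closed
curve, close to which we can find a smooth simple loop in the projection of $O$
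that meets it and whose lifts tend to $\beta$. We obtain a simple arc
$\ell_1\subset O$ in a small fixed disc, tending to $\beta$, invariant under the
local inverse of some iterate, and meeting some $\chi_n(\Omega)$.

Follow $\ell_0$ from $s$ to $\beta$, then $\ell_1$, and then an arc in
$\chi_n(\Omega)$ until it first reaches $\partial V$. Removing loops, we obtain a
simple arc $\ell$ from $s$ to $\partial V$ that avoids $v$ and is piecewise smooth
away from $\beta$. The amplitude of $\varphi(\ell)$ is at most a constant $a_1$
that does not depend on $V$. Put $Y=V\setminus\ell$. Since $V\cap\sigma$ is
connected, $\amp(\varphi(Y))\leq a_1+1$.

Call the components of $f^{-1}(Y)$ \emph{pieces}. Each contains one point
$w\in f^{-1}(v)$ and has spread at most $2a_1+6$. So there are $n_1$ and $n_*$,
independent of $V$, such that the closures of the pieces with
$\dist_*(w,w_0)>n_1$ avoid $T_N$, while the closures of those with
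$\dist_*(w,w_0)\leq n_1+1$ lie in $T_{n_*}$.

\emph{Step 4. An interpolating map.} Identify $Y$ conformally with $\D$. Let
$I\subset\partial\D$ be the closed arc that corresponds to the two sides of
$\ell$, and let $x_1,x_2\in I$ correspond to $\beta$. Let $Z$ be the union of
three open sets: $O$, the set of points whose orbits stay in $\interior T_N$ until
they enter $\U$, and $V\setminus(T_{n_*}\cap f^{-1}(\overline V))$.

The set $Z$ contains $\ell\setminus\{\beta\}$ and a collar of $\partial V$ in $V$.
In $\D$, it therefore contains a neighbourhood of every boundary point other than
$x_1,x_2$. Near $\beta$, both $\ell$ and $Z$ are invariant under the local inverse
of some iterate. In our coordinate, this map extends by reflection to a
neighbourhood of $x_i$. Its multiplier there lies in $(0,1)$, because its quotient
on each side of $\ell$ is an annulus of finite modulus. Hence $Z$ contains sectors
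of positive angle along $\partial\D$ on both sides of $x_i$.

Use a smooth crosscut to cut off a subdomain $Y'\subset Y$ that omits $v$ and has
$I$ in the interior of $\partial Y'\cap\partial\D$. Let $\Theta_0\colon Y'\to Y$
be a conformal map that fixes $x_1$ and $x_2$; it is analytic across $I$. Extend
$\Theta_0^{-1}\colon\Theta_0(I)\to I$ to a diffeomorphism of the circle. This is
the time-one map of a time-dependent Lipschitz vector field that vanishes at $x_1$
and $x_2$. Extend the field to $\D$ in the angular direction, and multiply it by a
cut-off function that equals $1$ on the circle, is supported in $Z$, and has
gradient $O(1/\dist(\cdot,\{x_1,x_2\}))$. The result is again Lipschitz, so its
time-one map $\Theta_1$ is bi-Lipschitz. The map
$\Theta=\Theta_1\circ\Theta_0\colon Y'\to Y$ is quasiconformal, is the identity on
$I$, and is conformal outside $\Theta^{-1}(Z)$.

\emph{Step 5. Surgery.} Each piece at distance $n_1+1$ is adjacent to exactly one
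preimage of $s$ that is also adjacent to a piece at distance $n_1$. Let $H$ be the
lift of $Y'$ in the former piece at this preimage. Cut $f^{-1}(V)$ along the
crosscuts that bound these finitely many sets $H$, and let $V'$ be the component
containing $w_0$. It is simply connected, and $\overline{V'}\subset V$
by~\eqref{eqn:V}. Define
\[ \tilde f=\Theta\circ f\text{ on each }H,\qquad
\tilde f=f\text{ elsewhere on }V'. \]
Then $\tilde f\colon V'\to V$ is a proper quasiregular map with critical values
$s$ and $v$. It agrees with $f$ on $T_N\cap f^{-1}(V)$. It fails to be holomorphic
only at points that it maps into $Z$, and orbits starting in $Z$ never meet any
$H$. So each orbit passes through such a point at most once, and $\tilde f$ has an
invariant Beltrami coefficient of bounded dilatation. By the measurable Riemann
mapping theorem and the straightening theorem \cite{DH85}, a quasiconformal map
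$h$ conjugates $\tilde f$, near its non-escaping set, to a polynomial $Q$.

The postcritical set of $Q$ is $h(P(f))$. It contains every Cremer point of $Q$
and the boundary of every Siegel disc. As $\tilde f=f$ on $D(0,R)\supset P(f)$,
the polynomial $Q$ has neither. By Lemma~\ref{lem:growth}, the orbits of the
closures of the central components stay in a compact subset of $V'$ near which
$\tilde f=f$. So a point of such a closure is in $\Fa(f)$ if and only if its image
under $h$ is in $\Fa(Q)$. Thus $h$ maps each central component onto a bounded
Fatou component of $Q$, and the claim follows from Theorem~\ref{thm:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By Section~\ref{sec:prelim} and Theorem~\ref{thm:unbounded}, we may assume that
$v\in\J(f)$ has bounded orbit. Let $\kappa$ bound the local degrees of $f$. Choose
$N_0$ with $\U\subset T_{N_0}$ and $P(f)\subset T_{N_0-m_0-10}$. By
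Proposition~\ref{prop:surgery} and Theorem~\ref{thm:bounded}, all Fatou components
are bounded Jordan domains.

Let $B$ be a component that is not central, and let $t$ be maximal with
$f^t(B)\not\subset T_{N_0}$. Then $B'=f^{t+1}(B)$ is central, and
$f^{t+1}\colon\partial B\to\partial B'$ has degree at most $\kappa$. The central
components lie in a bounded set. So there is $\rho>0$, independent of $B$, such
that for $x\in\partial B'$ the disc $D(x,2\rho)$ avoids the support of $\varphi$
and has amplitude at most $1$. By Lemma~\ref{lem:spread} and
Proposition~\ref{prop:components}, any component of its preimage that meets
$\partial f^t(B)$ is disjoint from $P(f)$. Hence each pull-back of $D(x,2\rho)$ of
order $t+1$ that meets $\partial B$ has degree at most $\kappa$.

Suppose that there are infinitely many components $B_k$ of spherical diameter at
least $\eps>0$. By Proposition~\ref{prop:surgery}, we may assume that none is
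central, and that the components $B_k'$ are either all equal or have diameters
tending to zero. In both cases, the numbers $t_k$ tend to infinity. Indeed, only
finitely many pull-backs of a given order of a Jordan domain meet a given compact
set, and no iterate is constant on a non-degenerate continuum.

In both cases, too, $\partial B_k'$ is a union of a bounded number of arcs of
diameter less than $\rho$. So $\partial B_k$ is a union of a bounded number of
lifts of such arcs. By Lemma~\ref{lem:shrink}, the spherical diameters of these
lifts tend to zero, which is a contradiction. Hence $\J(f)$ is locally connected
by Whyburn's criterion.
\end{proof}

\end{document}
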